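# Information-theoretic Capacity of Arbitrarily Clustered Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study wireless networks of $n$ arbitrarily placed nodes under fast phase fading. For path-loss exponents $\alpha\ge4$ we determine, up to poly-logarithmic factors, the capacity under random source–destination pairing and the capacity region for symmetric traffic. Both are those of an explicit directed wireline network, and the former meets the cut-set bound. The threshold is exact: for every $\alpha\in(2,4)$ there are placements for which the cut-set bound is off by a power of $n$. For nodes placed by a shot-noise Cox process and any $\alpha>2$, we reduce the gap between the known bounds from $n^\epsilon$ to a poly-logarithmic factor in all five regimes, and to a constant in parts of two of them.

## I. Introduction and related work

Following Gupta and Kumar [1], the information-theoretic capacity of a network of uniformly placed nodes was found, up to a factor $n^\epsilon$, in [2], [3]. Garetto, Nordio, Chiasserini and Leonardi [4] replaced the uniform placement by a shot-noise Cox process (SNCP). They computed the scaling exponent of the capacity and identified five regimes; the journal version is [5]. The lower bounds of [4] are built on the rates of [3] and inherit their loss $n^\epsilon$.

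Less is known for arbitrary placements. Niesen, Gupta and Shah [6] consider separated nodes in a square of area $n$. They find the exponent for $\alpha\le3$, but for $\alpha>3$ their bounds match only for adversarial placements. Their description of the balanced capacity region [7] assumes a uniform placement. Niesen [8] approximates the whole region within $O(\log n)$ for any placement in a unit square, where power is not a limitation. The results of [9], [10] reduce wireless communication to routing when the network is composed of local channels for which nearly optimal schemes are available.

We make three contributions.

First, for $\alpha\ge4$ we remove the assumption of a placement model. The area, the densities and the cluster shapes are arbitrary, and the traffic may be any symmetric matrix. The equivalent wireline network is directed, because a dense cluster can beamform to a lone node faster than it can listen to it.

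Second, we decide for which $\alpha>2$ the usual cut-set bound gives the capacity of every placement up to poly-logarithmic factors. It does so exactly when $\alpha\ge4$.

Third, we sharpen the main result of [4] over its whole parameter range. A two-hop scheme with constant loss takes the place of hierarchical cooperation.

The two-hop scheme combines ergodic interference alignment [11], matching of channel states across hops [12], [13], matched-filter relaying [14] and bursty transmission [15]. Our general converse is a form of the network sharing bound, used as in [10]. The counterexample develops an idea from the diamond network of Niesen and Diggavi [15], where moving some relays across a cut limits beamforming. The nested access scheme for the SNCP is adapted from [4].

## II. System Assumptions and Notation

Logarithms are binary and $\ell=\log n$. The positive constants $c,C$ depend only on the fixed parameters of the model. We write $x\lesssim y$ for $x\le\ell^{O(1)}y$, and "w.h.p." for "with probability $1-o(1)$".

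### A. Network Topology

A *placement* is a set $V$ of $n\ge4$ points on a square torus of side $L\le n^\kappa$, with mutual distances $d_{uv}\ge n^{-\kappa}$, where $\kappa$ is fixed. Planar placements are covered by doubling $L$.

For each $r=L2^{-i}\ge n^{-\kappa}$, the *cells* of level $r$ are the half-open squares of side $r$ with corners on the grid of mesh $r/2$. For $r=L$ the only cell is the torus. There are $O(\ell)$ levels, each a union of at most four partitions. A set contained in a square of side $x\ge n^{-\kappa}$ lies in a cell of side less than $4x$. We can therefore *assign* each link $(u,v)$ to a cell that contains both ends and has side less than $4d_{uv}$. For a cell $Q$ of side $r_Q$ with $m_Q\ge1$ nodes, put
$$c_Q=\min\{1,\,m_Qr_Q^{-\alpha}\}.$$

In the SNCP of [4], $L=n^\gamma$ with $\gamma\ge0$, and the centres $c_j$ form a homogeneous Poisson process with mean number $n^\nu$, $0<\nu<1$. Given the centres, the nodes form a Poisson process of intensity
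$$\Phi(\xi)=q\sum_jk(\xi-c_j),\qquad q=n^{1-\nu}.$$
Here $k(\xi)$ is the probability density proportional to $s(|\xi|)=\min(1,|\xi|^{-\delta})$, with $\delta>2$, and $n$ is the mean number of nodes. Put
$$d_c=Ln^{-\nu/2},\qquad \psi=n/L^2=q/d_c^2,\qquad \psi_0=\psi\min\{1,d_c^{2-\delta}\}.$$

**Lemma 1.** *The SNCP has the following properties w.h.p.*

1. *Every square of side $r\ge d_c$ contains $O(\ell r^2/d_c^2)$ centres and $O(\ell\psi r^2)$ nodes. If $r\ge d_c\ell$, these numbers are $\Theta(r^2/d_c^2)$ and $\Theta(\psi r^2)$.*
2. *If $d_c\le1$, then $\Phi\lesssim\psi$. If $d_c>1$, then $\psi_0\lesssim\Phi(\xi)\lesssim q\,s(\min\{d_c,\Delta(\xi)\})$, where $\Delta(\xi)$ is the distance to the nearest centre.*
3. *In a family of $n^{O(1)}$ regions determined by the centres, each region with $\int\Phi=\mu$ contains $O(\mu+\ell)$ nodes, and at least $\mu/2$ nodes if $\mu\ge\ell^2$.*
4. *No two nodes are closer than $n^{-2}$.*

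*Proof.* Chernoff and union bounds give (3) and the counts of centres; general squares are sandwiched between squares of a fine grid. For a square $P$ we have $\int_P\Phi=q\int k(z)\,\#\{j:c_j\in P-z\}\,dz$, so (3) gives the counts of nodes.

For the upper bounds in (2), sum the kernel over annuli of width $\max(1,d_c)$. The sum converges because $\delta>2$. For the lower bound, use one centre within distance $d_c\ell$. Finally $\Phi=O(n)$, so the expected number of pairs violating (4) is $O(n^{-2})$. ∎

### B. Communication Model

We use the channel of [2], [4], [6], with its constants normalized to one:
$$y_v[t]=\sum_{u\ne v}h_{uv}[t]x_u[t]+z_v[t],\qquad h_{uv}[t]=d_{uv}^{-\alpha/2}e^{j\theta_{uv}[t]}.$$
The noise is i.i.d. $\mathcal{CN}(0,1)$, and each node has average power at most $1$. At each time the phases are independent and uniform, and they form a stationary ergodic process in $t$. As in [6]–[8], all nodes know the current phases.

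Let $\Lambda$ be the set of achievable unicast traffic matrices. Under *permutation traffic*, each node is the source of one flow and the destination of one flow, and $\lambda$ is the largest common rate. For the SNCP the permutation is uniformly random and $C(n)=n\lambda$.

### C. Cited results

**(T1)** [16, Sec. 3.4, applied to real and imaginary parts]. Let $H$ have at most $n$ rows and columns, and entries $\sqrt{g_{uv}}e^{j\theta_{uv}}$ with independent uniform phases. Let $\sigma^2$ be the largest row or column sum of $(g_{uv})$. For each fixed $A$, with probability at least $1-n^{-A}$,
$$\|H\|^2\le C_A\big(\sigma^2+\ell\max g_{uv}\big).$$

The next two results concern a strongly connected capacitated digraph with a set $V$ of $n$ terminals, and possibly other vertices.

**(T2)** [17, directed product flows]. One can route rate $f$ simultaneously between all ordered pairs of terminals, where
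$$f\ge\frac c\ell\min_X\frac{\mathrm{cap}(X\to X^c)}{|V\cap X|\,|V\setminus X|}.$$

**(T3)** [18]; see also [19]. Let $f$ be the largest routable multiple of a nonzero symmetric traffic matrix. There is an arc set $E$ with $\mathrm{cap}(E)\le C\ell^3fD$. Here $D>0$ is the total demand between terminals that lie in different strong components once $E$ is deleted.

## III. Summary of Results

Define a digraph $G$ whose vertices are the nodes and one *hub* for each nonempty cell. For each $u\in Q$ it has

- an arc $u\to Q$ of capacity $c_Q$;
- an arc $Q\to u$ of capacity $1$.

Let $G_0$ be the same graph with capacity $c_Q$ in both directions. Let $\mathcal R$ and $\mathcal R_0$ be the sets of traffic matrices that can be fractionally routed in $G$ and $G_0$.

For $\emptyset\ne S\subsetneq V$, the cheapest cuts from $S$ to $V\setminus S$ in these graphs have capacities
$$U(S)=\sum_Q\min\{c_Q|Q\cap S|,\ |Q\setminus S|\},\qquad U_0(S)=\sum_Qc_Q\min\{|Q\cap S|,\ |Q\setminus S|\}.$$
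Let $U_*(S)$ be the ergodic capacity of the MIMO channel from $S$ to $V\setminus S$, with known phases and unit power per antenna. Put
$$\phi=\min_S\frac{U(S)}{\min\{|S|,n-|S|\}},$$
and define $\phi_0$ and $\phi_*$ in the same way from $U_0$ and $U_*$. Thus $\phi_*$ is the usual cut-set bound, with the input distribution optimized separately for each cut.

**Theorem 1.** *For every $\alpha>2$ and every placement:*

*(a) $c\ell^{-1}\mathcal R_0\subseteq\Lambda$. If $\alpha\ge4$, then $c\ell^{-4}\mathcal R\subseteq\Lambda$.*

*(b) Every symmetric matrix in $\Lambda$ belongs to $C\ell^5\mathcal R$.*

*(c) For every permutation, $\lambda\ge c\ell^{-2}\phi_0$, and $\lambda\ge c\ell^{-5}\phi$ if $\alpha\ge4$. For a uniformly random permutation, with probability at least $1-16/n$,*
$$\lambda\le4\phi_*\le C\ell^2\phi .$$

So for $\alpha\ge4$, routing in $G$ describes the symmetric capacity region, and $\lambda$, $\phi$ and $\phi_*$ agree up to poly-logarithmic factors. The last statement fails for every smaller exponent.

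**Theorem 2.** *Let $2<\alpha<4$ and $\eta=(\alpha-2)(4-\alpha)/(8\alpha)$. There are arbitrarily large placements for which a random permutation has, w.h.p., $\lambda\le Cn^{-\eta}\min\{\phi,\phi_*\}$.*

For the SNCP, let $N(r)=\psi r^2$ for $r\ge d_c$, and $N(r)=\psi_0r^2$ for $r<d_c$. Call $r\le L$ *admissible* if $N(r)\ge1$, and put
$$F(r)=\frac Lr\,N(r)\min\{1,N(r)r^{-\alpha}\}.$$
Let $r^*$ maximize $F$ over the admissible scales, and write $F^*=F(r^*)=n^{e_C}$.

On each of the two ranges of $r$, the function $F$ is proportional to $r$ while $N(r)\ge r^\alpha$, and to $r^{3-\alpha}$ afterwards. This gives the exponents of [4], listed below with $\beta=1-\nu-\delta(\gamma-\nu/2)$.

| Regime | Conditions | $r^*$ | $e_C$ |
|---|---|---|---|
| I | $\alpha\gamma\le1$ | $L$ | $1$ |
| I | $\alpha\gamma>1$, $\alpha\le3$ | $L$ | $2-\alpha\gamma$ |
| II | $\alpha\gamma>1$, $\alpha>3$, $\frac{1-2\gamma}{\alpha-2}\ge\gamma-\frac\nu2$ | $\psi^{1/(\alpha-2)}$ | $\frac{\alpha-1-\alpha\gamma}{\alpha-2}$ |
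| III | otherwise | $d_c$ | $2-\alpha\gamma+(\alpha-3)\frac\nu2$ |
| IV | otherwise, $\beta>0$ | $\psi_0^{1/(\alpha-2)}$ | $\gamma+\beta\frac{\alpha-1}{\alpha-2}$ |
| V | otherwise, $\beta\le0$ | $\psi_0^{-1/2}$ | $\gamma+\beta\frac{\alpha+1}2$ |

In the last three rows $d_c>1$, and the larger applicable exponent is taken. Row III prevails over row V whenever $\psi_0^{-1/2}\ge d_c$.

**Theorem 3.** *For the SNCP with any $\alpha>2$, w.h.p. $n^{e_C}\lesssim C(n)\lesssim n^{e_C}$. Moreover, w.h.p.*
$$C(n)=\Theta(n^{e_C})$$
*if $\alpha\gamma>1$ and either $\alpha<3$, or $\alpha>3$ and $\frac{1-2\gamma}{\alpha-2}>\gamma-\frac\nu2$.*

## IV. Upper Bounds

### A. Arbitrary placements

Partition $V$ into an ordered list of blocks. Call a link or a flow *backward* if it ends in an earlier block than the one in which it starts.

**Lemma 2.** *Split the backward links into $n^{O(1)}$ pieces. Suppose the links of piece $i$ are all assigned to a cell $Q_i$, start from $a_i$ nodes, and form a matrix $H_i$ of rank at most $k_i$. Choose weights $w_i>0$ so that, for every $v$, the pieces containing a link into $v$ have total weight at most $1$. Then, for any fixed $A$, the total rate of the backward flows is at most*
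$$\sum_ik_i\log\Big(1+\frac{C\,a_i\,(m_{Q_i}+\ell)\,r_{Q_i}^{-\alpha}}{k_iw_i}\Big)+Cn^{-A}.\tag{1}$$
*For the two blocks $(V\setminus S,S)$, this expression also bounds $U_*(S)$.*

*Proof.* Let $W$ be the messages of the backward flows, $W'$ the other messages, and $H$ the whole fading process. Let $\tilde y_v$ be the signal that $v$ would receive over the backward links alone, with the same inputs and noise.

From $(\tilde y,W',H)$ one can decode $W$. All messages originating in the first block belong to $W'$. Hence its inputs and outputs can be reconstructed slot by slot, and the messages addressed to it can be decoded. All messages originating in the second block are then known, and the argument continues through the blocks.

Given all messages and $H$, the past of $\tilde y$ determines the current inputs. Fano's inequality therefore bounds the backward rate, up to a term vanishing with the block length, by the time average of
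$$\mathbb E\log\det\big(I+\tilde H_t\mathbf K_t\tilde H_t^*\big),\qquad \tilde H=\sum_iH_i,\quad \mathbf K_t=\mathbb E[x_tx_t^*\mid H].\tag{2}$$
For two blocks, the supremum of such averages is $U_*(S)$.

Call a slot *good* if $\|H_i\|^2\le C(m_{Q_i}+\ell)r_{Q_i}^{-\alpha}$ for all $i$. By (T1), the probability $\epsilon$ of a bad slot can be made smaller than any fixed power of $1/n$. By Jensen's inequality and the power constraint, bad slots contribute at most $\epsilon n\log(1+n^{O(1)}/\epsilon)=O(n^{-A})$.

In a good slot, let the receivers observe each $H_ix$ separately, with independent noise of variance $w_i$. The original output is a degraded version of these observations, which are conditionally independent given $x$. Taking $x$ Gaussian gives
$$\log\det(I+\tilde H\mathbf K\tilde H^*)\le\sum_i\log\det(I+H_i\mathbf KH_i^*/w_i).$$
Term $i$ is at most $k_i\log\big(1+\|H_i\|^2p_i/(k_iw_i)\big)$, where $p_i$ is the current power of its transmitters. The average of $p_i$ is at most $a_i$, so Jensen's inequality gives (1). ∎

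*Proof of the upper bounds in Theorem 1.* Suppose that sets $A_Q,B_Q\subseteq Q$ have the following property: every backward link $(u,v)$ assigned to $Q$ has $u\in A_Q$ or $v\in B_Q$. Form two pieces in each cell, the links leaving $A_Q$ and the remaining ones. Their ranks are at most $|A_Q|$ and $|B_Q|$. Each node lies in $O(\ell)$ cells, so all weights may be $c/\ell$. Then (1) is at most
$$C\ell^2\sum_Q\big(c_Q|A_Q|+|B_Q|\big).\tag{3}$$
The additive term is absorbed because $c_Q\ge n^{-\kappa\alpha}$.

For (b), take $E$ from (T3). Order the strong components of $G-E$ so that no remaining arc goes backward. If a backward link $(u,v)$ is assigned to $Q$, one of the arcs $u\to Q$ and $Q\to v$ belongs to $E$. So (3) bounds the backward rate by $C\ell^2\mathrm{cap}(E)$. By symmetry of the traffic, that rate is $D/2$. Hence $D/2\le C\ell^5fD$, which proves (b).

For (c), use the blocks $(V\setminus S,S)$. In each cell take either $A_Q=Q\cap S$ or $B_Q=Q\setminus S$, whichever is cheaper. This gives $U_*(S)\le C\ell^2U(S)$, and thus $\phi_*\le C\ell^2\phi$.

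Now let $S$ attain $\phi_*$ and put $k=\min\{|S|,n-|S|\}$. The number of flows leaving $S$ is hypergeometric, with mean at least $k/2$ and variance at most $k^2/n$. By Chebyshev's inequality it exceeds $k/4$ with probability at least $1-16/n$. In that case $\lambda\le4\phi_*$. ∎

### B. Clustered placements

*Proof of the upper bounds in Theorem 3.* We construct a cut that avoids first the centres and then the nodes.

Put $\rho=d_c/\ell^2$, and draw open discs of radius $\rho$ around the centres. By Lemma 1(1), each connected component of their union has diameter $O(\ell\rho)<d_c$. Let $\Omega$ be a vertical strip covering half the torus, together with all components that meet it.

The boundary $\partial\Omega$ is at distance at least $\rho$ from every centre. It lies within $d_c$ of the two lines bounding the strip, and it is contained in those lines and $O(\ell L/d_c)$ circles of radius $\rho$. By Lemma 1(2), $\Phi\lesssim\psi_0$ within distance $\rho/2$ of $\partial\Omega$.

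Let $r_0=\min\{d_c,\psi_0^{-1/2}\}$ be the smallest admissible scale, and put $D=r_0/\ell^3$. By Lemma 1(3), there is $t$ with $2\le t\lesssim1$ such that every disc of radius $D$ centred on $\partial\Omega$ contains at most $t$ nodes. Join two nodes when their distance is at most $D/(2t)$. Let $S$ be the union of the components of this graph that contain a node of $\Omega$.

A component that crosses $\partial\Omega$ stays within $D$ of the crossing point, since otherwise it would have more than $t$ nodes in that disc. Hence $S$ differs from $V\cap\Omega$ only within $D$ of $\partial\Omega$. Both $S$ and its complement have $\Theta(n)$ nodes, so $\Theta(n)$ flows leave $S$ w.h.p.

Call a cell *split* if it has nodes on both sides. A split cell has side $r\ge D/(4t)$ and comes within $D$ of $\partial\Omega$. Level $r$ therefore has $\lesssim L/r$ split cells, and $O(L/r)$ of them if $r\ge d_c$.

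Put $r'=\max\{r,r_0\}$ if $r\le\rho/8$, and $r'=\max\{r,d_c\}$ otherwise. Then $r'$ is admissible and $r\le r'\lesssim r$. By Lemma 1, each split cell of level $r$ has $\lesssim N(r')$ nodes.

Apply Lemma 2 with one piece for each split cell, with $k_i=a_i$ and a weight $w_r\ge n^{-O(1)}$ depending on the level. Level $r$ contributes
$$\lesssim F(r')/w_r.\tag{4}$$
The choice $w_r=c/\ell$ gives $C(n)\lesssim F^*$.

Under the additional hypothesis of the theorem, $r^*/d_c\ge n^{\Omega(1)}$ and $N(r^*)\le(r^*)^\alpha$. Write $x=\max\{r/r^*,r^*/r\}$. Since $N(r)\le\psi r^2$ and $\alpha\ne3$, there is $\zeta>0$ with $F(r)\le F^*x^{-2\zeta}$. Choose $w_r=cx^{-\zeta}$, which is summable over the levels.

A level $r\ge d_c\ell$ has $O(L/r)$ split cells with $O(N(r))$ nodes each. Using $N(r)r^{-\alpha}\le x^\alpha$, its contribution is
$$O\Big(\frac LrN(r)\log\big(1+CN(r)r^{-\alpha}x^\zeta\big)\Big)=O\big(F^*x^{-\zeta}(1+\log x)\big).$$
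These terms sum to $O(F^*)$. Every other level has $x\ge n^{\Omega(1)}$, so by (4) these levels together contribute $o(F^*)$. ∎

### C. Failure of the cut-set bound for $\alpha<4$

*Proof of Theorem 2.* For a large integer $K$, put
$$b=\lceil K^{4/(\alpha-2)}\rceil,\qquad m=K^2b,\qquad g=b^{-\alpha},\qquad \mu=K^{\alpha/4-1}.$$
Then $b\ge K^2$ and $m^2g=\Theta(1)$. A *clump* is a set of nodes within distance $1/4$ of a given point, with mutual distances at least $m^{-2}$. On a torus of side $2Kb$, place three parts:

- $A$ consists of $K^2$ clumps of $b$ nodes, at the points $(b+ib/K,\ i'b/K)$ for $0\le i,i'<K$.
- $P_2$ consists of a chain of nodes $(x,0)$, for integers $3b\le x<Kb$, and a clump $B$ of $m$ nodes at $(Kb,0)$.
- $P_1$ consists of a chain of nodes $(x,0)$, for integers $(K+1)b\le x<2Kb$, and a clump $A_0$ of $\lceil\mu m\rceil$ nodes at the origin.

Then $n=\Theta(m)$ and $|P_1|=O(\mu m)$. Different parts are at distance at least $b/2$.

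*All cuts are large.* Suppose a set $Z$ of at least $m$ nodes lies in a square of side $O(b)$, has $a\ge1$ nodes in $S$, and has a node outside $S$. Then
$$\min\{U(S),U_*(S)\}\ge c\min\{1,a/m\}.\tag{5}$$
For $U$, use a cell of side $O(b)$ containing $Z$. For $U_*$ with $a\ge m/2$, beamforming to one receiver gives $\log(1+cm^2g)$. If $a<m/2$, independent inputs give $\log\det(I+HH^*)\ge\log(1+\operatorname{tr}HH^*)\ge\log(1+c\,amg)$.

If $S$ splits $P_1$ or $P_2$, it separates two nodes at distance at most $2$, and both cut values are at least $c$. If $P_2\subseteq S$ and $P_1\cap S=\emptyset$, apply (5) to $B$ and the first node of the chain of $P_1$. In the remaining cases take $Z=A_0\cup A\cup\{(3b,0)\}$. Either $P_1\subseteq S$ and $a\ge\mu m$, or $S\subseteq A$ and $a=|S|$. In all cases we obtain
$$\min\{\phi,\phi_*\}\ge c\mu/n.\tag{6}$$

*The capacity is smaller.* W.h.p. at least $cm$ flows go from $A$ to $B$. Fix such a permutation and a code. Let $T$ contain each clump of $A$ independently with probability $p=K^{-\alpha/2}$, and put $S=P_1\cup(A\setminus T)$. On average over $T$, at least $cm$ flows leave $S$.

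The rate leaving $S$ is at most the time average of $I(x_S;y_{S^c}\mid x_{S^c},H)$, evaluated for the given code. This is at most $(\log e)\sum_{v\notin S}\mathbb E|e_v|^2$, whenever $e_v$ differs from the noiseless signal at $v$ by a function of $(x_{S^c},H)$.

Write $f_{Xv}=\sum_{u\in X}h_{uv}x_u$, and let $X$ range over the clumps of $A$. The inputs of the clumps in $T$ are known, so we may take
$$e_v=f_{P_1v}+\sum_X\Big(1-\frac{\mathbf 1\{X\subseteq T\}}p\Big)f_{Xv}\quad(v\in P_2),\qquad e_v=f_{P_1v}+\sum_{X\not\ni v}f_{Xv}\quad(v\in T).$$
The set $T$ is independent of the signals, and the coefficients in the first sum are independent and centred. Averaging over $T$ bounds $\sum_{v\notin S}|e_v|^2$ by
$$\sum_{v\in P_2}\Big(|f_{P_1v}|^2+\frac1p\sum_X|f_{Xv}|^2\Big)+2p\sum_{v\in A}\Big(|f_{P_1v}|^2+\Big|\sum_{X\not\ni v}f_{Xv}\Big|^2\Big).$$

Each term is bounded by a squared matrix norm times a total power. By (T1), the norms below hold outside bad slots. As in Lemma 2, the bad slots contribute negligible information.

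| Links | Squared norm | Total power | Factor |
|---|---|---|---|
| each $X$ to $P_2$ | $O(bg)$ | $m$ over all $X$ | $1/p$ |
| $A_0$ to $P_2$ | $O(\mu mg)$ | $O(\mu m)$ | $1$ |
| chain of $P_1$ to $P_2$ | $O(mg)$ | $m/K$ | $1$ |
| $P_1$ to $A$ | $O(mg)$ | $O(\mu m)$ | $p$ |
| between different clumps of $A$ | $O(K^\alpha bg)$ | $m$ | $p$ |

In the first two rows, the gains from one transmitter to $P_2$ sum to $O(b^{1-\alpha}+m(Kb)^{-\alpha})=O(bg)$. The last row uses $\sum_{z\in\mathbb Z^2\setminus0}|z|^{-\alpha}<\infty$.

Since $m^2g=\Theta(1)$, the five products have orders $K^{-2}/p$, $\mu^2$, $1/K$, $p\mu$ and $pK^{\alpha-2}$. Each is $O(\mu^2)$, so $\lambda\le C\mu^2/n$. Finally $n=\Theta(K^{2\alpha/(\alpha-2)})$ gives $\mu=\Theta(n^{-\eta})$. Comparison with (6) completes the proof. ∎

## V. Lower Bounds

### A. Two-hop cooperation

A *task* consists of $b$ data streams with distinct destinations $v_1,\dots,v_b$, and $M\ge b$ relays. For each relay $k$ and stream $i$ there is a *holder* $u(k,i)$, a node that knows stream $i$. No node is a holder for two different streams. Apart from this, holders, relays and destinations may coincide.

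**Lemma 3.** *Suppose all links $u(k,i)\to k$ have power gain at least $g_1$, and all links $k\to v_i$ have power gain at least $g_2$. Then every stream can be delivered at rate*
$$c\min\{1,\ bg_1,\ M^2g_2/b\}.$$
*Any number of node-disjoint tasks can achieve these rates simultaneously. A link from a node to itself is subject to no condition.*

*Proof.* Cover the streams by at most $32$ batches of size $\lceil b/32\rceil$, served in turn. At the cost of a constant factor, we may thus assume $b-1\le M/32$.

*One run.* A run takes four slots, two for each hop. Draw independent uniform phases $\varphi_{ki}$. We want the following coefficients:

- in the first hop, $\sqrt{g_1}e^{j\varphi_{ki}}$ on each link $u(k,i)\to k$;
- in the second hop, $\sqrt{g_2}e^{-j\varphi_{ki}}$ on each link $k\to v_i$;
- zero on every other link, including all links between different tasks.

Consider a link of modulus $a$ with desired coefficient $a'e^{j\varphi}$, where $a'\le a$ and $\varphi$ is a fresh uniform phase if $a'=0$. Prescribe the phases $\varphi\pm\arccos(a'/a)$ for the two slots of the hop. Sending the same symbols twice and averaging the outputs produces the desired coefficient, with noise variance $1/2$. A node creates a link to itself by adding its own signal. Each of the four prescribed channel matrices has independent uniform phases.

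The holders of stream $i$ send $\sqrt{p_1}s_i$, where the $s_i$ are independent $\mathcal{CN}(0,1)$ symbols. Relay $k$ forms
$$w_k=\sum_ie^{j\varphi_{ki}}s_i+\frac{z_k}{\sqrt{g_1p_1}}$$
and sends $\sqrt{p_2}w_k$. Destination $v_i$ obtains
$$\hat s_i=\frac1M\sum_ke^{-j\varphi_{ki}}w_k+\frac{z_i'}{M\sqrt{g_2p_2}}.$$
With $p_1=32/(bg_1)$ and $p_2=32/(M^2g_2)$,
$$\mathbb E|\hat s_i-s_i|^2\le\frac{b-1}M+\frac1{Mg_1p_1}+\frac1{M^2g_2p_2}\le\frac3{32}.$$

Each node spends mean energy $O\big(1/(bg_1)+b/(M^2g_2)\big)$ in a run. The power constraint therefore holds with slack if the task is active in a fraction $c\min\{1,bg_1,M^2g_2/b\}$ of the runs and silent in the others.

*Finding the slots.* Divide the circle into small equal arcs. The *type* of a channel matrix is the array of arcs containing its phases. Draw a long i.i.d. sequence of runs in advance, and divide time into four periods, each slightly longer than the number of runs.

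In period $i$, give each slot to an unserved run whose $i$th prescribed matrix has the same type. Actual and prescribed types have the same distribution. By ergodicity, all runs are served with probability tending to one.

The network is fixed while the block length grows. We may therefore take the arcs so small that, with probability tending to one, each empirical squared error is below $1/8$ and each energy is within its budget. A node that would exceed its budget stops transmitting.

*Decoding.* Use independent Gaussian codebooks of length $T$, the number of active runs. Decode to the codeword within squared distance $T/8$ of $\hat s_i$. A wrong codeword is independent of $\hat s_i$ and has density at most $\pi^{-T}$. The decoding ball has volume $(\pi T/8)^T/T!$, so the wrong codeword falls in it with probability at most $(e/8)^T$. Since $e/8<1/2$, one bit per active run is achievable. ∎

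All our schemes share time among finitely many families of disjoint tasks. A data transfer has *cost* $T$ if such a scheme performs it at $1/T$ times the stated rates. Costs of successive transfers add, by pipelining over many blocks. Transfers inside disjoint node sets run in parallel.

**Lemma 4.** *Consider $m$ nodes in a square of side $r$. Traffic among them has cost $O(1)$ if every node sends and receives at most $\min\{1,mr^{-\alpha}\}$.*

*Proof.* By the Birkhoff–von Neumann theorem, it suffices to treat a permutation at this rate. Apply Lemma 3 with $b=M=m$ and $g_1=g_2=(2r)^{-\alpha}$. ∎

### B. Arbitrary placements

The next lemma implements the arcs of capacity $1$ in $G$. It is the only place where $\alpha\ge4$ is used.

**Lemma 5.** *Let $\alpha\ge4$, and consider $m\le n$ nodes in a square of side $r$. Traffic among them has cost $O(\ell^3)$ if every node sends at most $\min\{1,mr^{-\alpha}\}$ and receives at most $1$.*

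*Proof.* By Lemma 4 we may assume $mr^{-\alpha}<1$. Put
$$R=m^2r^{-\alpha},\qquad b=\lceil R\rceil\le m,\qquad\tau=\min\{1,R\},$$
so that $R\le b\tau\le2R$. The total traffic is at most $R$. Hence Lemma 4 spreads every message evenly over the $m$ nodes at cost $O(1)$.

The vector of received rates has entries at most $\tau$ and sum at most $b\tau$. It is therefore dominated by a convex combination of vectors $\tau\mathbf 1_B$ with $|B|=b$. So it suffices to deliver $b$ evenly spread streams, each of rate $\tau$, to $b$ distinct destinations.

Subdivide the square dyadically to depth $h=\lfloor\log_4(m/b)\rfloor$. Put $\varepsilon=1/(2\ell)$ and $k_i=\varepsilon m4^{-i}$, so that $k_i\ge\varepsilon b$ for $i\le h$. Call a subsquare *good* if it and each of its ancestors contain at least $k_i$ nodes, where $i$ is the respective depth. At most $\varepsilon m$ nodes are lost at each depth. The good squares of depth $h$ thus contain $M\ge m/2$ nodes in total.

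*Copying.* We give each good square an evenly spread copy of all the streams. To pass from a good square of depth $i-1$ to its good children, each node sends and receives at most $8R/k_i$. By Lemma 4, applied in all parent squares at once, this costs
$$O\Big(\frac R{k_i}+\frac R{k_i^2(2^{-i}r)^{-\alpha}}\Big)=O\big(\varepsilon^{-1}+\varepsilon^{-2}2^{i(4-\alpha)}\big)=O(\ell^2).$$
All depths together cost $O(\ell^3)$.

*Beamforming.* Cover the streams by $O(\ell)$ batches of $b'=\lceil\varepsilon b\rceil$ streams. Every good square of depth $h$ has at least $b'$ nodes and has side $s=2^{-h}r$. Since $4^h>m/(4b)$ and $\alpha\ge4$,
$$b's^{-\alpha}\ge\varepsilon b\,2^{4h}r^{-\alpha}\ge\frac{\varepsilon R}{16b}\ge\frac{\varepsilon\tau}{32}.\tag{7}$$

For a given batch, choose $b'$ holders in each of these squares and gather one stream at each holder. Every node sends and receives at most $\tau$, so by (7) and Lemma 4 this costs $O(\ell)$.

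Now apply Lemma 3 with all $M$ nodes as relays, each served by the holders in its own square. Here $g_1=(2s)^{-\alpha}$ and $g_2=(2r)^{-\alpha}$. By (7) and $M^2g_2/b'\ge cR/b\ge c\tau$, each stream gets rate at least $c\varepsilon\tau$. A batch therefore costs $O(\ell)$, and all batches cost $O(\ell^2)$. ∎

*Proof of the lower bounds in Theorem 1.* Decompose a routing in $G_0$ or $G$ into paths. The segments $u\to Q\to v$ define traffic inside each cell $Q$. This traffic satisfies Lemma 4 in the case of $G_0$, and Lemma 5 in the case of $G$ with $\alpha\ge4$. The cells form $O(\ell)$ families of disjoint squares. Sharing time among these families and forwarding along the paths proves (a).

By (T2), $G$ routes rate $c\phi/(n\ell)$ between all ordered pairs of nodes. Split each flow of a permutation evenly among all $n$ nodes as intermediates (Valiant's two-phase routing). This routes the permutation at rate $c\phi/\ell$. The same holds for $G_0$ and $\phi_0$, so (a) gives (c). ∎

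### C. Clustered placements: transport phase

**Lemma 6.** *Divide a square into $K\times K$ squarelets of side at most $r$, each with at least $N$ nodes, and put $c_0=\min\{1,Nr^{-\alpha}\}$. Traffic in the square has cost $O(1)$ if every node sends and receives at most $c_0$, and every squarelet at most $Nc_0/K$.*

*Proof.* Fix a *pool* of $N$ nodes in each squarelet. By Lemma 4, data can be spread evenly over the pool of its source, and collected from the pool of its destination, at cost $O(1)$.

Between pools, split the data evenly among all $K^2$ pools as intermediates. Route each of the two stages along a row and then a column. In one stage, each ordered pair of pools exchanges at most $Nc_0/K^3$, and at most $K^3$ pairs use any given hop. A hop therefore carries at most $c_0$ per pool node. Adjacent squarelets form four families of disjoint pairs, and Lemma 4 applies to each family. ∎

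*Proof of the lower bounds in Theorem 3.* Since $N$ is nondecreasing,
$$F(r')\ge(r/r')^{\alpha+1}F(r)\qquad(r'\ge r).\tag{8}$$
Let $A$ be a large constant, and suppose first that $r^*\ge d_c\ell^{-A}$. Divide the torus into squarelets whose side $r$ lies between $\max\{r^*,d_c\ell\}$ and twice that value. Each has $\Theta(N(r))$ nodes by Lemma 1. Lemma 6 gives
$$\lambda\ge c\,\frac rL\min\{1,N(r)r^{-\alpha}\}=\frac{cF(r)}n.$$
By (8), $F^*\lesssim C(n)$. If $r^*\ge d_c\ell$, we even have $C(n)\ge cF^*$. This covers the cases in which the theorem asserts the exact order.

### D. Clustered placements: access phase

It remains to treat $r^*<d_c\ell^{-A}$. This occurs only in regimes IV and V, so $d_c>1$. Divide the torus into squarelets whose side $r$ lies between $r^*\ell^A$ and $2r^*\ell^A$, and call this the *main grid*. Put
$$K=\lceil d_c/r\rceil,\qquad N=\lceil N(r^*)\rceil,\qquad c_0=\min\{1,Nr^{-\alpha}\}.$$
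Then $q/K^2=\Theta(\psi r^2)$ and $N\le\psi r^2$.

For each centre $c_j$, let $B_{j,k}$ be the square of side $2^{-k}Kr$ centred at $c_j$, for all $k\ge0$ such that this side is at least $1$. Divide it into $K\times K$ squarelets. On $B_{j,k}$, the centre $c_j$ alone gives
$$\Phi\ge cq(2^{-k}d_c)^{-\delta}\ge c4^k\psi_0.$$
Each of these squarelets thus has mean population at least $c\psi_0r^2\ge c\ell^{2A}N(r^*)$. By Lemma 1(2), the same holds in the main grid up to a poly-logarithmic factor independent of $A$. For large $A$, all squarelets therefore contain pools of $N$ nodes.

Give a node the *index* $(j,k)$ if $c_j$ is its nearest centre and $k$ is the largest integer for which the node lies in $B_{j,k}$. If it lies outside $B_{j,0}$, it has no index.

Where nodes have index $(j,k)$, Lemma 1(2) gives $\Phi\lesssim q(2^{-k}Kr)^{-2}$. So each squarelet of $B_{j,k}$ contains $\lesssim q/K^2=\Theta(\psi r^2)$ nodes of that index. Each squarelet of the main grid contains $\lesssim\psi r^2$ nodes without an index.

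Let every flow have rate $\lambda$. For decreasing $k$, take the data of the nodes of index $(j,k)$, together with the data already in the pools of $B_{j,k+1}$, and spread it evenly over the pools of $B_{j,k}$. Then use the main grid to carry each flow to the pools of the square $B_{j',0}$ serving its destination. Finish by reversing the access steps. Nodes without an index use the main grid directly.

The total rate associated with one centre is $\lesssim q\lambda$. A squarelet of $B_{j,k}$ meets $O(1)$ squarelets of $B_{j,k+1}$. A squarelet of the main grid meets $O(\ell)$ squarelets of the squares $B_{j,0}$. Hence, in every step, each squarelet sends and receives $\lesssim\psi r^2\lambda$, and each node $\lesssim\psi r^2\lambda/N$.

Each $B_{j,0}$ meets $O(\ell)$ others, so these squares form $O(\ell)$ families of disjoint squares. There are $O(\ell)$ values of $k$, and $K\le L/r$. Lemma 6 therefore performs all steps at poly-logarithmic total cost when $\psi r^2\lambda=Nc_0r/L$. For this rate,
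$$n\lambda=\frac LrNc_0,$$
which is at least $F^*$ divided by a poly-logarithmic factor. This completes the proof of Theorem 3. ∎

## VI. Conclusions

For $\alpha\ge4$, a single directed graph describes the capacity of every placement under random permutation traffic and under all symmetric traffic, up to poly-logarithmic factors. For $2<\alpha<4$, a cluster may be unable to share its data fast enough to beamform, and the usual cut-set bound can be polynomially loose. The SNCP does not suffer from this obstruction. Its capacity is determined up to poly-logarithmic factors for all $\alpha>2$, and up to constants in the ranges given in Theorem 3.

Three questions are not settled here. For arbitrary placements with $2<\alpha<4$, we have only the two-sided bounds of Theorem 1. General asymmetric traffic has no matching converse. The exact logarithmic factors remain unknown in the other SNCP ranges. Our schemes also rely on phase knowledge at the transmitters and on very long delays, as ergodic alignment does.
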